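\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\LL{{\cal L}}
\def\HH{{\cal H}}
\def\indi{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof:}}{\strut\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Jump Diffusions of Variable Order:\\
Harnack Inequalities and a Sharp Integral Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work concerns jump diffusions whose coefficients are only measurable, whose diffusion matrix may degenerate, and whose jump kernel has no fixed order. Under an integral test on the rate of small jumps, we prove a local maximum principle, the Harnack inequality, and a boundary Harnack inequality in arbitrary open sets. The test is sharp in dimensions two and higher. In particular, the Harnack inequality holds for kernels lying between any two stable kernels, which answers a question of Bass and Kassmann. The proofs treat every jump above a movable threshold as a regime switch.

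\bigskip
\noindent{\bf Keywords.} jump diffusion, variable order, regime switching, Harnack inequality, boundary Harnack inequality.

\bigskip
\noindent{\bf Mathematics Subject Classification.} 60J76, 60J45, 35B50, 45K05.

\bigskip
\noindent{\bf Brief Title.} Harnack Inequalities of Variable Order
\end{abstract}

\newpage

\section{Introduction}

Stochastic models in finance, population dynamics, and anomalous transport are often driven by noise whose character changes from place to place. A Brownian disturbance may act in some directions and be absent in others, and small jumps may be far more frequent in one region than in the next. The generator of such a model has no single order and no scaling. To study its recurrence or its exit distributions, one would still like to know that the values of a nonnegative harmonic function at nearby points are comparable. This paper determines how much jump activity is needed for that.

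Two examples show the difficulty. Consider first
$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+dZ_t,
$$
where $W$ is a Brownian motion, $Z$ is an isotropic $\al$-stable process, and $b$ and $\sigma$ are bounded and measurable. Suppose that $\sigma$ has rank one. On small scales the process then travels along curves, and the jumps are of lower order. The same happens when $\sigma=0$ and $\al<1$.

Next, consider the pure jump operator
\begin{equation}\label{E:BK}
\LL f(x)=\int_{\R^d}\big(f(x+z)-f(x)-\nabla f(x)\cdot z\,\indi_{\{|z|\le1\}}\big)n(x,z)\,dz,
\end{equation}
whose kernel satisfies, for some $0<\al_1\le\al_2<2$,
\begin{equation}\label{E:BK2}
\kappa^{-1}|z|^{-d-\al_1}\le n(x,z)\le\kappa|z|^{-d-\al_2},\qquad 0<|z|\le2 .
\end{equation}
With natural conditions on the large jumps, Bass and Kassmann \cite{BK05} proved the Harnack inequality for \eqref{E:BK} when $\al_2-\al_1<1$. They left open whether this restriction is sharp. It comes from the method. At scale $r$, a set of positive density is known to be hit only with probability of order $r^{\al_2-\al_1}$. The iteration needs radii $r_k$ such that $\sum r_k$ converges while $\sum r_k^{\al_2-\al_1}$ diverges.

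We recall what is known. Bass and Levin \cite{BL02} introduced the probabilistic method for kernels of one order. It was extended by Song and Vondra\v cek \cite{SV04}, and Caffarelli and Silvestre \cite{CS09} developed a nonlinear theory. Foondun \cite{F09} treated jump diffusions with a uniformly elliptic diffusion part, and Chen, Chen, Tran, and Yin \cite{CCTY} added regime switching. For recent work on operators with a diffusive component, see \cite{HD26,CW26}. For symmetric Dirichlet forms, Barlow, Bass, Chen, and Kassmann \cite{BBCK} proved a parabolic Harnack inequality with no restriction on $\al_2-\al_1$. Their proof uses heat kernel estimates that depend on symmetry. In arbitrary open sets, Bogdan, Kulczycki, and Kwa\'snicki \cite{BKK08} proved the boundary Harnack inequality for isotropic stable processes. Bogdan, Kumagai, and Kwa\'snicki \cite{BKK15} extended it to a wide class of processes, assuming duality, the strong Feller property, and local bounds on the Green function. Ros-Oton and Serra \cite{RS19} and Cao and Chen \cite{CC24} do without duality, but they need upper and lower bounds of the same order at each scale. We know of no result that covers the general operator \eqref{E:BK}--\eqref{E:BK2} when $\al_2-\al_1\ge1$.

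In this paper, we remove the restriction of Bass and Kassmann and find the true threshold. Suppose that the operator has order at most $\beta\in[1,2]$, and that jumps larger than $w$ occur at rate at least $N(w)$. Under the kernel bounds stated in Section \ref{sec:form}, the Harnack inequality and the boundary Harnack inequality hold whenever
\begin{equation}\label{E:test}
\int_0^1\frac{dw}{w\,N(w)^{1/\beta}}<\infty .
\end{equation}
No ellipticity, symmetry, duality, or continuity is assumed. Every power $N(w)=w^{-\al}$ passes the test, so both examples above are covered. For $\beta<1$ no test is needed. For $d\ge2$ and $\beta\in[1,2]$, we show under a mild growth condition that \eqref{E:test} cannot be weakened.

Our starting point is the method of \cite{CCTY}. There, a harmonic function is split at the first switching time, and the L\'evy system is used to compare it with a weighted integral of itself. Our process has no regimes, so we create them by declaring each jump larger than $w$ to be a switch. The switching rate depends on the state and is at least $N(w)$. For small $w$, the process is likely to switch before it leaves a ball of radius comparable to $N(w)^{-1/\beta}$, and the position after a switch has a bounded density. This replaces the hitting estimate altogether. Separating the large jumps is a device that goes back to Meyer \cite{M75} and is also used in \cite{BBCK}. The chain of points that completes the argument is of the kind used by Domar \cite{D57} and in \cite{BL02}. What is new is that the threshold $w$ moves along the chain, separately from the radius.

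Section \ref{sec:form} gives the setting and the conditions. Section \ref{sec:max} proves the local maximum principle, and Section \ref{sec:har} derives the Harnack inequalities from it. Section \ref{sec:sharp} constructs the operators that show the sharpness of \eqref{E:test}. We close with some remarks.

\section{Formulation}\label{sec:form}

We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls in $\R^d$, and $|A|$ for Lebesgue measure. The space $C_b^2$ consists of the bounded $C^2$ functions on $\R^d$ with bounded first and second derivatives. Let $a(x)$ be a nonnegative definite matrix, $b(x)$ a vector, and $n(x,z)\ge0$ a kernel, all Borel measurable. For $f\in C^2_b$, set
\begin{equation}\label{E:L}
\begin{split}
\LL f(x)={}&\sum_{k,l=1}^d a_{kl}(x)\,\partial_{kl}f(x)+b(x)\cdot\nabla f(x)\\
&+\int_{\R^d}\big(f(x+z)-f(x)-\nabla f(x)\cdot z\,\indi_{\{|z|\le1\}}\big)n(x,z)\,dz .
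\end{split}
\end{equation}
For $r\in(0,1]$, we may replace $\indi_{\{|z|\le1\}}$ by $\indi_{\{|z|\le r\}}$ in \eqref{E:L}, provided that we replace $b$ by
$$
b_r(x)=b(x)-\int_{r<|z|\le1}z\,n(x,z)\,dz .
$$

A strong Markov process $(X_t,\P_x)$ on $\R^d$ with c\`adl\`ag paths is said to be {\it associated with} $\LL$ if $\P_x(X_0=x)=1$ and
$$
f(X_t)-f(X_0)-\int_0^t\LL f(X_s)\,ds
$$
is a $\P_x$-martingale for every $x\in\R^d$ and $f\in C_b^2$. We fix one such process; uniqueness is not assumed. For an open set $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. Functions on $\R^d$ are taken to be universally measurable.

\begin{definition}{\rm
A function $h:\R^d\to[0,\infty)$ is {\it regular harmonic} in a bounded open set $D$ if
$$
h(x)=\E_x[h(X_{\tau_D});\,\tau_D<\infty]\quad\text{for all }x\in D .
$$
It is {\it harmonic} in an open set $G$ if it is regular harmonic in every bounded open $D$ with $\overline D\subset G$.
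}\end{definition}

If $h$ is regular harmonic in $D$ and $\tau_D<\infty$ a.s., the strong Markov property gives
\begin{equation}\label{E:mean}
h(x)=\E_x h(X_S)\quad\text{for every stopping time }S\le\tau_D .
\end{equation}

The following conditions involve constants $\beta\in(0,2]$, $\kappa\ge1$, $p>0$, and a nonincreasing function $j:(0,2]\to(0,\infty)$. For $w\in(0,1]$, put
$$
N(w)=\int_{w<|z|\le2}j(|z|)\,dz .
$$

\begin{itemize}
\item[(A1)] For all $x\in\R^d$ and $r\in(0,1]$,
$$
\frac{{\rm tr}\,a(x)}{r^2}+\frac{|b_r(x)|}{r}+\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)n(x,z)\,dz\le\kappa r^{-\beta}.
$$
\item[(A2)] $j(|z|)\le n(x,z)\le\kappa|z|^{-p}$ for all $x\in\R^d$ and $0<|z|\le2$.
\item[(A3)] $n(x,z-x)\le\kappa\,n(y,z-y)$ whenever $|x-y|\le1$, $|z-x|\ge1$, and $|z-y|\ge1$.
\item[(A4)] Either $\beta<1$, or $\beta\in[1,2]$ and \eqref{E:test} holds.
\end{itemize}

\begin{remark}\label{R:2.2}{\rm
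(a) Condition (A1) says that $\LL$ has order at most $\beta$. It holds with $\beta=2$ as soon as $a$, $b$, and $\int(1\wedge|z|^2)n(x,z)dz$ are bounded, because
$$
\int_{r<|z|\le1}|z|\,n(x,z)\,dz\le r^{-1}\int_{|z|\le1}|z|^2n(x,z)\,dz .
$$
For $\beta<2$ it forces $a=0$. Condition (A3) is the condition on large jumps used in \cite{BK05}.

(b) If $j(s)=cs^{-d-\al}$ with $\al>0$, then $N(w)\ge c'w^{-\al}$ and (A4) holds for every $\beta$. If $j(s)=s^{-d}\log^\gamma(4/s)$ with $\gamma\ge0$, then $N(w)$ is comparable to $\log^{\gamma+1}(4/w)$, and \eqref{E:test} holds exactly when $\gamma>\beta-1$.

(c) Suppose that (A1) holds and that $\LL$ maps $C_c^\infty(\R^d)$ into the continuous functions vanishing at infinity. Then an associated process exists, by the existence and Markov selection theorems for martingale problems; see \cite[Section 4.5]{EK} and \cite{K20}. We need this only in Section \ref{sec:sharp}.
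}\end{remark}

The constants $C_1,C_2,\dots$ keep their meaning throughout, while $c,c_1,c_2,\dots$ are local to a proof. In Sections \ref{sec:max} and \ref{sec:har}, constants depend only on $d,\beta,\kappa,p,j$ and on the quantities indicated.

\section{Local Maximum Principle}\label{sec:max}

Here we bound a harmonic function by a weighted integral of itself. Subsection \ref{S:3.1} collects the estimates that hold up to the first switch. They do not use (A4).

\subsection{The First Switching Time}\label{S:3.1}

By \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale with characteristics $\int_0^t b(X_s)ds$, $2\int_0^ta(X_s)ds$, and $n(X_s,z)\,dz\,ds$. In particular, the L\'evy system formula holds: for every $F\ge0$ vanishing on the diagonal and every stopping time $S$,
\begin{equation}\label{E:LS}
\E_x\sum_{0<s\le S}F(X_{s-},X_s)=\E_x\int_0^S\!\!\int_{\R^d}F(X_s,z)\,n(X_s,z-X_s)\,dz\,ds .
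\end{equation}
For $w\in(0,1]$, define the first switching time
$$
T_w=\inf\{t>0:|X_t-X_{t-}|>w\}.
$$
Part (b) of the next proposition is a standard test function estimate; compare \cite{BL02,BKK15}.

\begin{proposition}\label{P:3.1}
Under {\rm(A1)} and {\rm(A2)}, there is a constant $C_1$ such that the following hold for all $x\in\R^d$, all $r,w\in(0,1]$, and all stopping times $S$ with $\E_xS<\infty$.
\begin{itemize}
\item[\rm(a)] $\E_xT_w\le1/N(w)$.
\item[\rm(b)] $\P_x(|X_S-x|\ge r)\le C_1r^{-\beta}\,\E_xS$.
\item[\rm(c)] If $\beta<1$, then $\P_x(|X_S-x|\ge r,\ S<T_w)\le C_1w^{1-\beta}r^{-1}\,\E_xS$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) At most one jump larger than $w$ occurs in $(0,T_w]$. Hence \eqref{E:LS} and (A2) give $1\ge N(w)\,\E_xT_w$.

(b) Fix a smooth function $f_0$ with $0\le f_0\le1$, $f_0(0)=0$, and $f_0=1$ outside $B(0,1)$. Let $f(y)=f_0((y-x)/r)$. Writing $\LL$ with truncation radius $r$ and using (A1), we get $|\LL f|\le cr^{-\beta}$. By optional stopping,
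$$
\P_x(|X_S-x|\ge r)\le\E_xf(X_S)\le cr^{-\beta}\,\E_xS .
$$

(c) By (A1), for every $y$,
$$
\int_{|z|\le w}|z|\,n(y,z)\,dz\le\sum_{i\ge0}2^{-i}w\cdot\kappa\,(2^{-i-1}w)^{-\beta}\le cw^{1-\beta}.
$$
Letting $r\to0$ in (A1) shows that $a=0$ and $b(y)=\int_{|z|\le1}z\,n(y,z)dz$. The canonical representation of the semimartingale $X$ then reduces to $X_t-X_0=\sum_{s\le t}(X_s-X_{s-})$. On the event in (c), the jumps of size at most $w$ in $(0,S]$ therefore have total length at least $r$. By \eqref{E:LS}, this total length has mean at most $cw^{1-\beta}\E_xS$. Markov's inequality finishes the proof.
\end{proof}

Fix $x_0\in\R^d$, and define
$$
\omega(z)=\begin{cases}1,&|z-x_0|\le3/2,\\ n(x_0,z-x_0),&|z-x_0|>3/2,\end{cases}
\qquad I(h)=\int_{\R^d}h(z)\,\omega(z)\,dz .
$$
The weight $\omega$ is integrable by (A1). Let $C_0=j(2)\wedge\kappa^{-1}$. For $x\in B(x_0,1/2)$ and $z\ne x$,
\begin{equation}\label{E:omega}
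C_0\,\omega(z)\le n(x,z-x)\le\kappa\,(1\wedge|z-x|)^{-p}\,\omega(z).
\end{equation}
This follows from (A2) when $|z-x_0|\le3/2$, and from (A3) otherwise.

Let $R\in(0,1/2]$, and let $D$ be any open subset of $B(x_0,R)$. A jump larger than $1$ takes the process out of $D$, so $\tau_D\le T_1$ and
\begin{equation}\label{E:tau}
\E_x\tau_D\le1/N(1)\quad\text{for all }x .
\end{equation}
We denote by $\HH(D)$ the class of nonnegative functions that are regular harmonic in $D$ and vanish on $B(x_0,R)\setminus D$.

\begin{proposition}\label{P:3.2}
Under {\rm(A1)--(A3)}, let $h\in\HH(D)$ be bounded. Let $x\in D$ and $r,w\in(0,1]$ satisfy $\overline B(x,r+w)\subset B(x_0,R)$. Then
\begin{equation}\label{E:step}
h(x)\le\frac{\kappa w^{-p}}{N(1)}\,I(h)+q(r,w)\sup_{\overline B(x,r+w)}h,
\end{equation}
where $q(r,w)=C_1r^{-\beta}/N(w)$ if $\beta\ge1$, and $q(r,w)=C_1w^{1-\beta}r^{-1}/N(1)$ if $\beta<1$.
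\end{proposition}

\begin{proof}
Let $S=T_w\wedge\tau_{B(x,r)}\wedge\tau_D$. Then $\E_xS\le1/N(w)\le1/N(1)$, and by \eqref{E:mean},
$$
h(x)=\E_x[h(X_S);\,S=T_w]+\E_x[h(X_S);\,S<T_w].
$$
By \eqref{E:LS} and \eqref{E:omega}, the first term equals
$$
\E_x\int_0^S\!\!\int_{|z-X_s|>w}h(z)\,n(X_s,z-X_s)\,dz\,ds\le\kappa w^{-p}I(h)\,\E_xS .
$$
On $\{S<T_w\}$ we have $|X_{S-}-x|\le r$ and $|X_S-X_{S-}|\le w$, so $X_S\in\overline B(x,r+w)$. If moreover $|X_S-x|<r$, then $S=\tau_D$. In that case $X_S\in B(x_0,R)\setminus D$ and $h(X_S)=0$. The second term is therefore at most
$$
\P_x(|X_S-x|\ge r,\ S<T_w)\sup_{\overline B(x,r+w)}h .
$$
By Proposition \ref{P:3.1}, this probability is at most $q(r,w)$.
\end{proof}

\subsection{Moving the Threshold}

\begin{theorem}\label{T:max}{\rm(Local Maximum Principle)}
Under {\rm(A1)--(A4)}, for each $R\in(0,1/2]$ there is a constant $C_2=C_2(R)$ such that, for every $x_0$, every open $D\subset B(x_0,R)$, and every bounded $h\in\HH(D)$,
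$$
\sup_{B(x_0,3R/4)}h\le C_2\,I(h).
$$
\end{theorem}

\begin{proof}
For $k\ge1$, let $w_k=2^{-k}$ and define $r_k$ by $q(r_k,w_k)=2^{-p-2}$. If $\beta<1$, then $r_k=c\,2^{-k(1-\beta)}$. If $\beta\ge1$, then, since $N$ is nonincreasing,
$$
r_k=c\,N(w_k)^{-1/\beta}\le\frac{c}{\log2}\int_{w_k}^{2w_k}\frac{dw}{w\,N(w)^{1/\beta}} .
$$
In both cases $\sum r_k<\infty$. Let $k_0$ be the least positive integer such that
\begin{equation}\label{E:k0}
\sum_{k\ge k_0}(r_k+w_k)<R/4 .
\end{equation}
Take any number $J>I(h)$, and set $H_k=2\kappa\,2^{kp}J/N(1)$.

Suppose that $h(y_{k_0})\ge H_{k_0}$ for some $y_{k_0}\in B(x_0,3R/4)$. We construct points $y_k$, $k\ge k_0$, with
$$
h(y_k)\ge H_k\quad\text{and}\quad|y_{k+1}-y_k|\le r_k+w_k .
$$
Assume that $y_{k_0},\dots,y_k$ have been found. By \eqref{E:k0}, $\overline B(y_k,r_k+w_k)\subset B(x_0,R)$. Since $h(y_k)>0$, we have $y_k\in D$. Apply \eqref{E:step} with $(x,r,w)=(y_k,r_k,w_k)$. Its first term is at most $H_k/2\le h(y_k)/2$, and so
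$$
\sup_{\overline B(y_k,r_k+w_k)}h\ge2^{p+1}h(y_k).
$$
Hence this ball contains a point $y_{k+1}$ with $h(y_{k+1})\ge2^ph(y_k)\ge H_{k+1}$.

It follows that $h(y_k)\to\infty$, although $h$ is bounded. Thus $h<H_{k_0}$ on $B(x_0,3R/4)$. Letting $J\downarrow I(h)$ gives the claim with
\begin{equation}\label{E:C2}
C_2=2\kappa\,2^{k_0p}/N(1).
\end{equation}
\end{proof}

\section{Harnack Inequalities}\label{sec:har}

Both Harnack inequalities follow from one two-sided estimate, which separates the dependence on the point from the dependence on the function. Estimates of this form appear in \cite{BKK08,BKK15}.

\begin{proposition}\label{P:fact}
Under {\rm(A1)--(A4)}, for each $R\in(0,1/2]$ there is a constant $C_3=C_3(R)$ such that, for every $x_0$, every open $D\subset B(x_0,R)$, and every $h\in\HH(D)$,
\begin{equation}\label{E:fact}
C_3^{-1}\,I(h)\,\E_x\tau_D\le h(x)\le C_3\,I(h)\,\E_x\tau_D,\qquad x\in D\cap B(x_0,R/2).
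\end{equation}
\end{proposition}

\begin{proof}
Assume first that $h$ is bounded, so that $I(h)<\infty$. Let $\delta$ be the largest number in $(0,R/8]$ such that $C_2|B(0,2\delta)|\le1/2$. Fix $x\in D\cap B(x_0,R/2)$. The ball $B(x,2\delta)$ lies in $B(x_0,3R/4)$, where $\omega=1$ and, by Theorem \ref{T:max}, $h\le C_2I(h)$. Hence this ball contributes at most $I(h)/2$ to $I(h)$, and
\begin{equation}\label{E:far}
\int_{|z-x|\ge2\delta}h(z)\,\omega(z)\,dz\ge I(h)/2 .
\end{equation}

Let $S=\tau_{D\cap B(x,\delta)}$. By \eqref{E:mean}, $h(x)=h'+h''$, where
$$
h'=\E_x[h(X_S);\,|X_S-x|\ge2\delta],\qquad h''=\E_x[h(X_S);\,|X_S-x|<2\delta].
$$
The event in $h'$ can occur only through a jump. By \eqref{E:LS},
$$
h'=\E_x\int_0^S\!\!\int_{|z-x|\ge2\delta}h(z)\,n(X_s,z-X_s)\,dz\,ds .
$$
Together with \eqref{E:omega} and \eqref{E:far}, this gives
$$
\tfrac12C_0\,I(h)\,\E_xS\le h'\le\kappa\delta^{-p}I(h)\,\E_xS .
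$$
If $|X_S-x|<\delta$, then $X_S\in B(x_0,R)\setminus D$ and $h(X_S)=0$. So Proposition \ref{P:3.1}(b) yields
$$
0\le h''\le C_2I(h)\,\P_x(|X_S-x|\ge\delta)\le C_1C_2\delta^{-\beta}I(h)\,\E_xS .
$$

It remains to compare $S$ with $\tau_D$. If $S<\tau_D$, then $|X_S-x|\ge\delta$. The strong Markov property, \eqref{E:tau}, and Proposition \ref{P:3.1}(b) give
$$
\E_xS\le\E_x\tau_D\le\E_xS+\frac{\P_x(|X_S-x|\ge\delta)}{N(1)}\le\Big(1+\frac{C_1\delta^{-\beta}}{N(1)}\Big)\E_xS .
$$
The last three displays prove \eqref{E:fact} for bounded $h$.

For general $h\in\HH(D)$, put $h_k(x)=\E_x(h\wedge k)(X_{\tau_D})$ for $x\in\R^d$. These functions are bounded, belong to $\HH(D)$, and increase to $h$. Monotone convergence gives \eqref{E:fact}.
\end{proof}

\begin{theorem}\label{T:BHI}{\rm(Boundary Harnack Inequality)}
Under {\rm(A1)--(A4)}, let $G\subset\R^d$ be any open set, $x_0\in\R^d$, and $R\in(0,1/2]$. Let $h_1,h_2\ge0$ be regular harmonic in $G\cap B(x_0,R)$ and vanish on $B(x_0,R)\setminus G$. Then
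$$
h_1(x)\,h_2(y)\le C_3^4\,h_1(y)\,h_2(x)\quad\text{for all }x,y\in G\cap B(x_0,R/2).
$$
The constant does not depend on $G$ or $x_0$.
\end{theorem}

\begin{proof}
Apply \eqref{E:fact}, with $D=G\cap B(x_0,R)$, to each of the four factors.
\end{proof}

\begin{theorem}\label{T:HI}{\rm(Harnack Inequality)}
Under {\rm(A1)--(A4)}, for each $R\in(0,1/2]$ there is a constant $C_4=C_4(R)$ such that, if $h\ge0$ is regular harmonic in $B(x_0,R)$, then
\begin{equation}\label{E:HI}
h(x)\le C_4\,h(y)\quad\text{for all }x,y\in B(x_0,R/2).
\end{equation}
Consequently, if $G$ is a connected open set and ${\cal K}\subset G$ is compact, there is a constant $C_5=C_5(G,{\cal K})$ such that $\sup_{\cal K}h\le C_5\inf_{\cal K}h$ for every $h\ge0$ that is harmonic in $G$.
\end{theorem}

\begin{proof}
Let $D=B(x_0,R)$ and $y\in B(x_0,R/2)$. Since $|X_{\tau_D}-y|\ge R/2$, Proposition \ref{P:3.1}(b) gives $\E_y\tau_D\ge(R/2)^\beta/C_1$. By \eqref{E:tau} and \eqref{E:fact}, inequality \eqref{E:HI} holds with
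$$
C_4=C_1C_3^2\,(2/R)^\beta/N(1).
$$
For the second assertion, enlarge ${\cal K}$ to a connected compact subset of $G$. Cover it by finitely many balls $B(x_i,R/2)$ that meet it, with $R\le1/2$ and $\overline B(x_i,R)\subset G$. Then apply \eqref{E:HI} along chains of overlapping balls.
\end{proof}

We can now answer the question of Bass and Kassmann.

\begin{corollary}\label{C:BK}
Let $0<\al_1\le\al_2<2$ be arbitrary. Suppose that $n$ satisfies \eqref{E:BK2}, {\rm(A3)}, and $\int_{|z|>1}n(x,z)dz\le\kappa$. Suppose also that ${\rm tr}\,a\le\kappa$ and $|b|\le\kappa$; in particular, $a$ and $b$ may vanish. Then the conclusions of Theorems \ref{T:BHI} and \ref{T:HI} hold. Moreover,
$$
C_3(R)+C_4(R)\le C_6R^{-\theta},\qquad0<R\le1/2,
$$
where $C_6$ and $\theta$ depend only on $d,\al_1,\al_2,\kappa$.
\end{corollary}

\begin{proof}
By Remark \ref{R:2.2}, conditions (A1)--(A4) hold with $\beta=2$, $p=d+\al_2$, $j(s)=\kappa^{-1}s^{-d-\al_1}$, and a larger $\kappa$. In the proof of Theorem \ref{T:max} we have $r_k+w_k\le c\,2^{-k\al_1/2}$. Hence $2^{k_0}\le cR^{-2/\al_1}$, and $C_2\le cR^{-2p/\al_1}$ by \eqref{E:C2}. In the proof of Proposition \ref{P:fact} we have $\delta\ge c\,(R\wedge C_2^{-1/d})$. The constants $C_3$ and $C_4$ are bounded by products of fixed powers of $C_2$, $1/\delta$, and $1/R$.
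\end{proof}

\section{Sharpness of the Integral Test}\label{sec:sharp}

Throughout this section, $d\ge2$ and $\beta\in[1,2]$. We fix a nonincreasing function $j:(0,2]\to(0,\infty)$ such that
\begin{equation}\label{E:div}
\sup_{0<s\le2}s^{d+\sigma}j(s)<\infty\ \text{ for some }\sigma\in(0,\beta),
\qquad\int_0^1\frac{dw}{w\,N(w)^{1/\beta}}=\infty .
\end{equation}
The idea is to build a thin channel along which a harmonic function stays very large. The channel must narrow as it goes, and the divergence in \eqref{E:div} is exactly what keeps it from closing.

Extend $j$ by $j(s)=j(2)(2/s)^{d+1}$ for $s>2$. For a kernel $m(z)$, let $\LL[m]$ be the operator \eqref{E:BK} with $n(x,z)=m(z)$. Let $\LL_0$ be the operator with kernel $j(|z|)$. For $s>0$, define
$$
K(s)=4+\int_{\R^d}\frac{|z|^2}{s^2+|z|^2}\,j(|z|)\,dz,\qquad\ell(s)=K(s)^{-1/\beta}.
$$

\begin{lemma}\label{L:ell}
The function $\ell$ is smooth, and $0<\ell\le1/2$ and $0\le s\ell'(s)\le2\ell(s)$. Moreover,
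$$
\lim_{s\to0}\frac{\ell(s)}{s}=\infty\qquad\text{and}\qquad\int_0^1\frac{\ell(s)}{s}\,ds=\infty .
$$
\end{lemma}

\begin{proof}
The first assertions follow from $K\ge4$ and $0\le-sK'(s)\le2K(s)$. By \eqref{E:div}, $K(s)\le cs^{-\sigma}$ for $s\le1$. This gives the limit, because $\sigma<\beta$. Now let $\mu=2/(2-\sigma)$. For $s\le1$,
$$
K(s)\le c+s^{-2}\int_{|z|\le s^\mu}|z|^2j(|z|)\,dz+N(s^\mu)\le c_1+N(s^\mu)\le c_2N(s^\mu).
$$
The substitution $w=s^\mu$ and \eqref{E:div} show that the integral diverges.
\end{proof}

Fix a smooth radial probability density $\varphi$ supported in $B(0,1)$, and let $c_\varphi=\int\zeta_1^2\varphi(\zeta)d\zeta$. For $r\in(0,1/2]$ and $v\in\R^d$ with $|v|\le1$, set
$$
m_{r,v}(z)=r^{-d-\beta}\varphi(z/r)\,(1+v\cdot z/r).
$$
This nonnegative kernel has mass $r^{-\beta}$ and vanishes for $|z|\ge r$. Hence $m_{r,v}(z)\le2\|\varphi\|_\infty|z|^{-d-\beta}$. Since $1\le\beta\le2$, for $s\in(0,1]$ we also have
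$$
\frac1s\int_{|z|>s}|z|\,m_{r,v}(z)\,dz\le\frac{r^{1-\beta}}{s}\indi_{\{s<r\}}\le s^{-\beta},
\qquad
\int\Big(1\wedge\frac{|z|^2}{s^2}\Big)m_{r,v}(z)\,dz\le s^{-\beta}.
$$
The kernel $j(|z|)$ is even, and $\int(1\wedge|z|^2/s^2)j(|z|)dz\le2K(s)\le cs^{-\beta}$. It follows that every operator \eqref{E:BK} with a kernel of the form
\begin{equation}\label{E:adm}
n(x,z)=j(|z|)+\la(x)\,m_{r(x),v(x)}(z),\qquad0\le\la(x)\le1,
\end{equation}
satisfies (A1)--(A3) with $p=d+\beta$. The constant $\kappa$ does not depend on the Borel functions $\la(\cdot)$, $r(\cdot)$, $v(\cdot)$.

Write $x=(t,y)\in\R\times\R^{d-1}$, and let $Z_\eta=\{|t|\le1,\ |y|\le\eta\}$.

\begin{proposition}\label{P:channel}
Let $\la\in(0,1]$. For every sufficiently small $\eta\in(0,1)$ and every $\e\in(0,\eta]$, there exist $u\in C_b^2$ and continuous functions $r:Z_\eta\to(0,1/2]$ and $v:Z_\eta\to\overline B(0,1)$ with the following properties.
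\begin{itemize}
\item[\rm(a)] $\LL_0u(x)+\la\,\LL[m_{r(x),v(x)}]u(x)=0$ for all $x\in Z_\eta$.
\item[\rm(b)] $u(0)\ge\e^{-1/2}$, and $0\le u(t,y)\le|y|^{-1/2}\indi_{\{|t|<3\}}$.
\item[\rm(c)] For $|t|\le2$, $|\nabla u|\le C_7|y|^{-3/2}$ and $|D^2u|\le C_7|y|^{-5/2}$, where $C_7$ depends only on $d$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda\ge1$ be a constant depending only on $d$, $\varphi$, and $\la$, to be fixed in Step 3. By Lemma \ref{L:ell}, for all small $\eta$,
\begin{equation}\label{E:eta}
\ell(s)\ge\Lambda s\quad\text{for }0<s\le2\eta .
\end{equation}

{\it Step 1: the function $u$.} For $t\in[-3,3]$, define the width $g(t)\in(0,\e]$ of the channel by
$$
\int_{g(t)}^\e\frac{\ell(s)}{s}\,ds=\Lambda\,(t+3).
$$
This is possible for every $\e$ because $\int_0^1\ell(s)s^{-1}ds=\infty$. The function $g$ is smooth, and $g'=-\Lambda g/\ell(g)$. By \eqref{E:eta} and Lemma \ref{L:ell},
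$$
|g'|\le1,\qquad|gg''|=(g')^2\,\Big|1-\frac{g\,\ell'(g)}{\ell(g)}\Big|\le1 .
$$
Let $\rho(x)=(|y|^2+g(t)^2)^{1/2}$. Then $|\nabla\rho|\le1$ and $|D^2\rho|\le c/\rho$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. Set
$$
u(x)=\chi(t)\,\rho(x)^{-1/2}.
$$
Then $u\in C_b^2$, and (b) holds. For $|t|\le2$ we have $|\nabla u|\le c\rho^{-3/2}$ and $|D^2u|\le c\rho^{-5/2}$, which gives (c). Since $|y|^{-1/2}$ is radially decreasing and locally integrable in $\R^{d-1}$, (b) implies
\begin{equation}\label{E:avg}
\int_{|z|\le s}u(x+z)\,dz\le c\,s^{d-1/2}\quad\text{for all }x\in\R^d,\ s>0 .
\end{equation}

{\it Step 2: two estimates.} Let $x\in Z_\eta$, and write $\rho=\rho(x)$ and $r=r(x):=\ell(\rho)$. Then $\rho\le2\eta$, so $r\ge\Lambda\rho$ by \eqref{E:eta}. We claim that
\begin{equation}\label{E:two}
r^\beta|\LL_0u(x)|\le c_1u(x),\qquad r\,|\nabla u(x)|\ge\tfrac14\Lambda\,u(x),
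\end{equation}
where $c_1$ depends only on $d$.

Since $j(|z|)$ is even, we may truncate at $|z|=\rho/2$ in $\LL_0$. On $\overline B(x,\rho/2)$ we have $|t|\le2$ and $|D^2u|\le c\rho^{-5/2}$. Therefore
$$
|\LL_0u(x)|\le c\rho^{-5/2}\!\int_{|z|\le\rho/2}\!|z|^2j(|z|)\,dz+\int_{|z|>\rho/2}\!\big(\rho^{-1/2}+u(x+z)\big)j(|z|)\,dz .
$$
For $s=2^i\rho$ with $i\ge0$, \eqref{E:avg} and the monotonicity of $j$ give
$$
\int_{s/2<|z|\le s}u(x+z)\,j(|z|)\,dz\le c\,j(s/2)\,s^{d-1/2}\le c'\rho^{-1/2}\int_{s/4<|z|\le s/2}j(|z|)\,dz .
$$
We sum over $i$ and use
$$
\int_{|z|>\rho/4}j(|z|)\,dz\le17K(\rho),\qquad\int_{|z|\le\rho/2}|z|^2j(|z|)\,dz\le2\rho^2K(\rho).
$$
This yields $|\LL_0u(x)|\le c_1K(\rho)\rho^{-1/2}=c_1r^{-\beta}u(x)$.

For the gradient, note that $|y|\ge|y|^2/\rho\ge\Lambda|y|^2/r$. Also $g|g'|=\Lambda g^2/\ell(g)\ge\Lambda g^2/r$, because $g\le\rho$. Hence
$$
|\nabla u|=\frac{u}{2\rho^2}\big(|y|^2+g^2(g')^2\big)^{1/2}\ge\frac{u}{4\rho^2}\big(|y|+g|g'|\big)\ge\frac{\Lambda u}{4r}.
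$$
This proves \eqref{E:two}.

{\it Step 3: the kernel.} Let $e=\nabla u(x)/|\nabla u(x)|$. For $\vartheta\in[-1,1]$, the substitution $z=r\zeta$ gives
$$
r^\beta\,\LL[m_{r,\vartheta e}]u(x)=A_0+\vartheta\big(A_1-c_\varphi r|\nabla u(x)|\big),
$$
where
$$
A_i=\int\big(u(x+r\zeta)-u(x)\big)\,(e\cdot\zeta)^i\,\varphi(\zeta)\,d\zeta,\qquad i=0,1 .
$$
By \eqref{E:avg} and $r\ge\rho$, we have $|A_i|\le u(x)+cr^{-1/2}\le c_2u(x)$, where $c_2$ depends only on $d$ and $\varphi$. Now fix $\Lambda\ge1$ so that $c_\varphi\Lambda/4\ge c_1/\la+2c_2$, and define
$$
\vartheta(x)=\frac{\la^{-1}r^\beta\LL_0u(x)+A_0}{c_\varphi r|\nabla u(x)|-A_1}.
$$
By \eqref{E:two}, the numerator is at most $(c_1/\la+c_2)u(x)$ in absolute value, and the denominator is at least this quantity. Thus $|\vartheta|\le1$. The functions $r$ and $v=\vartheta e$ are continuous on $Z_\eta$, and (a) holds.
\end{proof}

\begin{theorem}\label{T:sharp}
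Let $d\ge2$ and $\beta\in[1,2]$, and let $j$ satisfy \eqref{E:div}. There is an operator $\LL$ with $a=0$ and $b=0$ that satisfies {\rm(A1)--(A3)} with this $\beta$ and this $j$, and that has an associated process. For every associated process, there are bounded functions $h_k\ge0$, regular harmonic in $B(0,1/2)$, and points $x_k\to0$ such that
$$
h_k(x_k)>0\quad\text{and}\quad h_k(x_k)\ge k\,h_k(0)\qquad\text{for all }k\ge3 .
$$
Thus the Harnack inequality fails in every neighborhood of the origin.
\end{theorem}

\begin{proof}
For $k\ge3$, let $y_k=(2^{-k},0,\dots,0)\in\R^{d-1}$ and $x_k=(0,y_k)$. Apply Proposition \ref{P:channel} with $\la=1/k$, some $\eta_k\le2^{-k-2}$, and a number $\e_k\in(0,\eta_k]$ to be chosen below. Translating by $x_k$, we obtain functions $u_k$, $r_k$, $v_k$ and pairwise disjoint cylinders $Z^k=x_k+Z_{\eta_k}$. Let $\psi_k$ be continuous with values in $[0,1]$, vanishing outside $Z^k$ and equal to $1$ on
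$$
\widetilde Z^k=\{|t|\le1/2,\ |y-y_k|\le\eta_k/2\}.
$$
Let $\LL$ be the operator \eqref{E:BK} with kernel
$$
n(x,z)=j(|z|)+\sum_{k\ge3}k^{-1}\psi_k(x)\,m_{r_k(x),v_k(x)}(z).
$$
This kernel has the form \eqref{E:adm}. So (A1)--(A3) hold, with $\kappa$ independent of the numbers $\e_k$. For $f\in C_c^\infty(\R^d)$, the $k$th summand contributes to $\LL f$ a continuous function that is supported in $Z^k$ and bounded by $c\|D^2f\|_\infty/k$. Since the supports are disjoint, the series converges uniformly. Hence $\LL f$ is continuous and vanishes at infinity, and an associated process exists by Remark \ref{R:2.2}(c).

Let $B=B(0,1/2)$. We claim that $|\LL u_k|\le M_k$ on $B$, where $M_k$ does not depend on any of the numbers $\e_i$. On $\widetilde Z^k$ we have $\LL u_k=0$ by Proposition \ref{P:channel}(a). Let $x\in B\setminus\widetilde Z^k$ and $s=\eta_k/4$. Then $|y-y_k|>2s$, and
\begin{align*}
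|\LL u_k(x)|\le{}&|b_s(x)|\,|\nabla u_k(x)|+\sup_{\overline B(x,s)}|D^2u_k|\int_{|z|\le s}|z|^2n(x,z)\,dz\\
&+\int_{|z|>s}\big(u_k(x)+u_k(x+z)\big)\,n(x,z)\,dz .
\end{align*}
By (A1) and Proposition \ref{P:channel}(b) and (c), all terms except the one containing $u_k(x+z)$ are bounded in terms of $s$, $d$, and $\kappa$. For the remaining term, note that on $\{|z|>s\}$ the kernel $n(x,\cdot)$ is bounded and integrable, uniformly in $x$ and in the $\e_i$. By Proposition \ref{P:channel}(b), $u_k$ is at most $1$ plus a function whose integral is bounded in terms of $d$. This proves the claim.

Define $h_k(x)=\E_xu_k(X_{\tau_B})$. This function is bounded, nonnegative, and regular harmonic in $B$. By optional stopping and \eqref{E:tau},
$$
|h_k-u_k|\le M_k':=M_k/N(1)\quad\text{on }B .
$$
Therefore $h_k(x_k)\ge\e_k^{-1/2}-M_k'$ and $h_k(0)\le2^{k/2}+M_k'$. It suffices to choose $\e_k$ so small that $\e_k^{-1/2}\ge(k+1)(2^{k/2}+M_k')$.
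\end{proof}

\section{Further Remarks}

Let $d\ge2$ and $\beta\in[1,2]$, and let $j$ satisfy the growth bound in \eqref{E:div}. Theorems \ref{T:HI} and \ref{T:sharp} show that the Harnack inequality holds for every operator satisfying (A1)--(A3) if and only if \eqref{E:test} holds. For $j(s)=s^{-d}\log^\gamma(4/s)$ with $\gamma\ge0$, the condition is $\gamma>\beta-1$. The threshold is thus logarithmic, and the gap between two positive orders plays no role. We have not studied the necessity of \eqref{E:test} in dimension one.

Our constants depend on the radius. By an example in \cite{BK05}, this cannot be avoided even under \eqref{E:BK2}. Corollary \ref{C:BK} shows that the dependence is at most polynomial, but we have not determined the best exponent $\theta$. We also make no claim about the continuity of harmonic functions, which can fail for symmetric kernels of variable order \cite{BBCK}.

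\end{document}
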